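\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\floor}[1]{\lfloor #1\rfloor}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Co}{\mathcal{C}}

\title{Polynomial growth of shatter functions via links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof, with better constants, of the theorem of Bukh and
  Goaoc that bounds the growth of a shatter function in terms of one of its
  values. An induction on vertex links reduces the theorem to the case of
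  graphs, so that no higher-dimensional trees are needed.
\end{abstract}

\section{Introduction}

Let $\F$ be a \emph{set system}, that is, a collection of subsets of some set
$X$. Its \emph{trace} on $Y\subseteq X$ and its \emph{shatter function} are
\[
  \F_{|Y}\eqdef\{e\cap Y: e\in\F\}
  \qquad\text{and}\qquad
  f_\F(m)\eqdef\max_{Y\subseteq X,\ \abs{Y}=m}\abs{\F_{|Y}}.
\]
By the lemma of Sauer~\cite{sauer}, Shelah~\cite{shelah}, and Vapnik and
Chervonenkis~\cite{vc}, the single inequality $f_\F(m)<2^m$ forces
$f_\F(n)=O(n^{m-1})$. A smaller value of $f_\F(m)$ can force a smaller
exponent. To quantify this, write $t_k(m)$ for the greatest integer $z$ for
which $f_\F(m)\le z$ always implies $f_\F(n)=O(n^k)$. Bukh and
Goaoc~\cite[Theorem~1]{BG} showed that
\begin{equation}\label{eq:BG}
  sm-2^{4k}<t_k(m)\le sm+s-1,\qquad\text{where } s=2^{k+1}-k-1,
\end{equation}
and thereby disproved a conjecture of Bondy and Hajnal.

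\paragraph{New results.}

Our contribution is a simpler proof of~\eqref{eq:BG}. It gives the following
bounds, which imply~\eqref{eq:BG} because $s(s-1)<4^{k+1}\le 2^{4k}$.

\begin{theorem}\label{t:integer}
  Let $m,k\ge1$ be integers and put $s=2^{k+1}-k-1$. Then
  \[ sm-s(s-1)\le t_k(m)\le sm. \]
\end{theorem}

The upper bound is the easy half. It comes from the random complex
of~\cite{BG} with slightly different parameters (Section~\ref{s:upper}). As
in~\cite{BG}, the lower bound is a special case of a statement about rational
slopes (Section~\ref{s:lower}). For real $s\ge2$ and $t=\floor{\log_2 s}$, put
\[ E(s)\eqdef t+1-\frac{2^{t+1}-t-2}{s-1}. \]

\begin{theorem}\label{t:rational}
  Let $s\ge2$ be rational and $t=\floor{\log_2 s}$. Let $q$ and $m$ be positive
  integers such that $qs$ is an integer. Every set system $\F$ satisfies
  \[
    f_\F(m)\le sm-qs(s-1)\quad\implies\quad
    \forall n\ge m,\quad f_\F(n)\le 2m^{2t}n^{E(s)}.
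  \]
\end{theorem}

This contains \cite[Theorem~2]{BG}, which has $3qs^2\log_2 s$ in place of
$qs(s-1)$, and $2^{t+2}m^{2t+2}$ in place of $2m^{2t}$. For $s=2^{k+1}-k-1$ we
have $t=k$ and $E(s)=k$, so taking $q=1$ gives the lower bound in
Theorem~\ref{t:integer}. Rounding the slope gives a sharper form of
\cite[Corollary~3]{BG}.

\begin{corollary}
  Let $s\ge2$ be real, $t=\floor{\log_2 s}$, and let $m\ge s^2$ be an integer.
  Every set system $\F$ satisfies
  \[
    f_\F(m)\le sm-3s\sqrt m\quad\implies\quad
    \forall n\ge m,\quad f_\F(n)\le 2m^{2t}n^{E(s)}.
  \]
\end{corollary}
\begin{proof}
  Take $q=\lceil\sqrt m/s\rceil\le2\sqrt m/s$ and $s'=\floor{qs}/q$. Then
  $2^t\le s'\le s$, and hence $E(s')\le E(s)$. Theorem~\ref{t:rational} applies
  to $s'$, because $(s-s')m+qs'(s'-1)\le m/q+qs^2\le 3s\sqrt m$.
\end{proof}

The idea behind Theorem~\ref{t:rational} is as follows. Say informally that a
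simplicial complex has slope $s$ if any $m$ vertices span somewhat fewer than
$sm$ faces. For $s\ge2$, looking at edges alone shows that an $n$-vertex complex
of slope $s$ has a vertex with $O(n^{(s-2)/(s-1)})$ neighbors. The link of that
vertex is a complex on these neighbors, and it has slope $s/2$. So we count the
faces of the link by induction, delete the vertex, and repeat. For instance,
when $k=2$ the successive slopes are $5$, $5/2$, $5/4$, the successive numbers of
vertices are $n$, $O(n^{3/4})$, $O(n^{1/4})$, and their product is $O(n^2)$.

\paragraph{Related work.}

The only earlier proof of the lower bound in~\eqref{eq:BG} known to us is the
original one. It constructs rooted $d$-dimensional trees of prescribed density
for every $d$, and shows that they are balanced by an exchange argument and a
case analysis. It then embeds these trees, and treats the faces of dimension
above $t$ by a separate argument. We need only the case $d=1$ of this scheme, in
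which balance amounts to a telescoping sum.

The method for that case (Lemma~\ref{l:degree}, proved in full below) is due to
Bukh and Conlon~\cite{BC}: count the copies of a caterpillar with evenly spread
leaves, and observe that copies with the same leaves have a dense union. Such
caterpillars were counted earlier by Bhaskara et al.~\cite{BCCFV}, and Janzer,
Sudakov and Tomon~\cite{JST} used them to find small subgraphs of large average
degree.

Splitting a set system into a deletion and a link is the classical inductive
step in Sauer's lemma. Cheong, Goaoc and Nicaud~\cite{CGN} applied it to the
present problem, and obtained the slope $2^k$. Links also drive the work of
Alon, Moshkovitz and Solomon~\cite{AMS} on traces on large sets. The new point
here is that the halving induction reaches the optimal slope once the graph
argument is used to bound the number of \emph{vertices} of each link.

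\section{A random complex}\label{s:upper}

By a \emph{complex} we mean a nonempty set system that contains all subsets of
its members. The members, including $\emptyset$, are called \emph{faces}, and
those of size one and two are \emph{vertices} and \emph{edges}. A set $U$
\emph{spans} the faces it contains. These faces form the trace of the complex
on~$U$. The next lemma shows that $t_k(m)\le sm$.

\begin{lemma}
  Let $m,k\ge1$ be integers and $s=2^{k+1}-k-1$. There is a complex $\Co$ with
  $f_\Co(m)\le sm+1$ and $f_\Co(n)=\Omega(n^k\log n)$.
\end{lemma}
\begin{proof}
  Let $n$ be large. Mark each subset of $\{1,\dotsc,n\}$ of size between $2$ and
  $k+1$ independently with probability $p=(n^{-1}\log n)^{1/(s-1)}$. Declare a
  set to be a face if all its subsets of size at least $2$ are marked. A
  $(k+1)$-set has $s-1$ such subsets, so the expected number of faces of size
  $k+1$ is $\binom{n}{k+1}p^{s-1}=\Omega(n^k\log n)$.

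  Say that a set of size $j\le m$ is \emph{crowded} if it has more than $(s-1)j$
  marked subsets. The expected number of crowded sets is
  \[ \sum_{j=1}^m O\bigl(n^jp^{(s-1)j+1}\bigr)=O(p\log^m n)=o(1). \]
  Delete one vertex from each crowded set. Each deletion destroys at most $n^k$
  faces of size $k+1$, so some outcome leaves a complex $\Co_n$ with
  $\Omega(n^k\log n)$ faces. In $\Co_n$, any $j\le m$ vertices span at most $sj$
  nonempty faces. This property is preserved by vertex-disjoint unions, so we
  may let $\Co$ be the vertex-disjoint union of the $\Co_n$ over all large~$n$.
\end{proof}

\section{Proof of Theorem~\ref{t:rational}}\label{s:lower}

The passage from set systems to complexes is standard. We include the argument
for completeness.

\begin{lemma}[Alon~\cite{alon}, Frankl~\cite{frankl}]\label{l:compress}
  If $\F$ is a nonempty set system on a finite set $Y$, then some complex $\Co$
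  on $Y$ has $\abs{\Co}=\abs{\F}$ and $\abs{\Co_{|Z}}\le\abs{\F_{|Z}}$ for all
  $Z\subseteq Y$.
\end{lemma}
\begin{proof}
  Given $x\in Y$, form $\F'$ by replacing each $e\in\F$ with $e\setminus\{x\}$,
  unless that set is already in $\F$. Then $\abs{\F'}=\abs{\F}$, and
  $\F'_{|Z}=\F_{|Z}$ if $x\notin Z$. If $x\in Z$, group the subsets of $Z$ into
  pairs $\{B,B\cup\{x\}\}$ with $x\notin B$. The two traces meet the same pairs.
  If $\F'_{|Z}$ contains $B\cup\{x\}$, then this set comes from some $e\ni x$
  that was not replaced; thus $e,e\setminus\{x\}\in\F$, and $\F_{|Z}$ contains
  the whole pair. Hence $\abs{\F'_{|Z}}\le\abs{\F_{|Z}}$. Every replacement
  decreases the sum of the sizes of the sets, so by repeating we reach a system
  that no $x$ changes. That system is a complex.
\end{proof}

Let $s\ge1$, and let $q,m$ be positive integers such that $\ell\eqdef q(s-1)$ is
an integer. We call a finite complex \emph{$(s,q,m)$-sparse} if every set of at
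most $m$ vertices spans at most $s(m-\ell)$ faces. As the empty set spans one
face, this forces
\begin{equation}\label{eq:m}
  m\ge\ell+1\ge s.
\end{equation}
The \emph{degree} of a vertex is the number of edges containing it.

\subsection{Rooted caterpillars and minimum degree}

\begin{lemma}\label{l:degree}
  If $s\ge2$, then every $(s,q,m)$-sparse complex $\Co$ with $n\ge1$ vertices has
  a vertex of degree at most $2m^{1/(s-1)}n^{(s-2)/(s-1)}$.
\end{lemma}
\begin{proof}
  Form a tree $T$ from a path $v_0v_1\dotsb v_q$ by attaching
  $\floor{hs}-\floor{(h-1)s}-2\ge0$ new leaves to $v_h$, for each
  $h=1,\dotsc,q$. There are $qs-2q=\ell-q$ new leaves, so $T$ has $\ell$ edges.
  The \emph{roots} of $T$ are $v_0$ and the new leaves. A \emph{copy} of $T$ is
  an injection of its vertices into those of $\Co$ that sends edges to edges.

  We claim that at most $m^q$ copies extend any given injective placement of the
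  roots. Let $R$ be the set of $\ell-q+1$ vertices occupied by the roots. Choose
  a maximal vertex set $U\supseteq R$ such that
  \[
    \abs{U}\le m\qquad\text{and}\qquad
    U\text{ spans more than } s\abs{U\setminus R}\text{ faces}.
  \]
  This is possible since $R$ itself qualifies, by~\eqref{eq:m}. Sparseness gives
  $\abs{U\setminus R}\le m-\ell-1$, that is, $\abs{U}\le m-q$.

  Suppose that some copy with the given roots is not contained in $U$, and
  identify it with $T$. Let $S=\{v_{i+1},\dotsc,v_j\}$, where $0\le i<j\le q$, be
  a maximal run of consecutive path vertices outside $U$. We count faces spanned
  by $U\cup S$ but not by $U$. Each $v_h\in S$ contributes itself, the edge
  $v_{h-1}v_h$, and the edges to its new leaves, which makes
  $\floor{hs}-\floor{(h-1)s}$ faces. These add up to $\floor{js}-\floor{is}$. If
  $j<q$ there is also the edge $v_jv_{j+1}$, while if $j=q$ then $js$ is an
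  integer. Either way we gain at least $js-is=s\abs{S}$ faces. Since
  $\abs{U\cup S}\le m$, this contradicts the maximality of $U$. So every copy
  with the given roots maps $v_1,\dotsc,v_q$ into $U$, and the claim follows.

  Now let $\delta$ be the minimum degree. If $\delta\le2m$, then
  $\delta\le2\min(m,n)$ and we are done. Otherwise $\delta>2\ell$
  by~\eqref{eq:m}. Fix the image of $v_0$, and embed the other $\ell$ vertices of
  $T$ in order of their distance from $v_0$. Each has at least
  $\delta-\ell\ge\delta/2$ possible images. The new leaves can be placed in at
  most $n^{\ell-q}$ ways, so the claim gives
  \[ (\delta/2)^\ell\le m^q\,n^{\ell-q}. \]
  As $q/\ell=1/(s-1)$, taking $\ell$th roots finishes the proof.
\end{proof}

\subsection{Induction on links}

The \emph{link} of a vertex $v$ of $\Co$ is the complex
$\Co_v\eqdef\{e\setminus\{v\}: v\in e\in\Co\}$. Its vertices are the neighbors
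of $v$, and deleting $v$ from $\Co$ removes exactly $\abs{\Co_v}$ faces. Each
face $e$ of $\Co_v$ gives two faces of $\Co$, namely $e$ and $e\cup\{v\}$. Thus,
if $\Co$ is $(s,q,m)$-sparse, then
\begin{equation}\label{eq:link}
  \text{every set of at most $m-1$ vertices of $\Co_v$ spans at most
  $\tfrac s2(m-\ell)$ faces of $\Co_v$.}
\end{equation}

The exponent also behaves well under halving. Put $E(s)=1$ for $1\le s<2$. For
all $s\ge1$, with $t=\floor{\log_2 s}$, we have $1\le E(s)\le t+1$ and
$(s-1)E(s)=\sum_{d=0}^t(s-2^d)$. When $s\ge2$, the terms with $d\ge1$ add up to
twice the corresponding sum for $s/2$, which is $(s-2)E(s/2)$. Therefore
\begin{equation}\label{eq:E}
  E(s)=1+\frac{s-2}{s-1}\,E(s/2)\qquad\text{for } s\ge2.
\end{equation}

\begin{proposition}\label{p:count}
  Let $s\ge1$ and $t=\floor{\log_2 s}$, and let $n\ge1$ be real. Every
  $(s,q,m)$-sparse complex $\Co$ with at most $n$ vertices satisfies
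  \[
    \abs{\Co}\le K_t(m)\,n^{E(s)},\qquad\text{where }
    K_t(m)\eqdef\prod_{d=0}^t(2^dm).
  \]
\end{proposition}
\begin{proof}
  We use induction on $t$. By rounding down, we may assume that $n$ is an
  integer.

  Let $t=0$, so that $s<2$. By~\eqref{eq:link}, a set of at most $m-1$ vertices
  of a link spans fewer than $m$ of its faces. But $m-1$ vertices and the empty
  set would already be $m$ faces. So every link has fewer than $m-1$ vertices,
  and hence at most $m-1$ faces. This gives $\abs{\Co}\le1+(m-1)n\le mn$.

  Let $t\ge1$. If $\Co$ has any vertices, then Lemma~\ref{l:degree} provides a
  vertex $v$ whose link has at most $D=2m^{1/(s-1)}n^{(s-2)/(s-1)}$ vertices.
  This link is $(s/2,2q,m-1)$-sparse by~\eqref{eq:link}, since
  \[ (m-1)-2q(s/2-1)=m-\ell+q-1\ge m-\ell. \]
  The induction hypothesis, \eqref{eq:E} and the inequalities
  $E(s/2)\le t\le s-1$ now give
  \[
    \abs{\Co_v}\le K_{t-1}(m-1)\,D^{E(s/2)}
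    \le K_{t-1}(m)\cdot2^tm\cdot n^{E(s)-1}=K_t(m)\,n^{E(s)-1}.
  \]
  Deleting $v$ leaves an $(s,q,m)$-sparse complex, so we may continue until at
  most one vertex is left. This takes at most $n-1$ steps, each removing at most
  $K_t(m)n^{E(s)-1}$ faces. At the end at most $2\le K_t(m)n^{E(s)-1}$ faces
  remain, and the bound follows.
\end{proof}

\subsection{Back to set systems}

Let $\F$ be a nonempty set system with $f_\F(m)\le sm-qs(s-1)=s(m-\ell)$, where
$s\ge2$, and let $Y$ be a subset of its ground set of size $n\ge m$.
Lemma~\ref{l:compress} turns $\F_{|Y}$ into a complex of the same size with at
most $n$ vertices. This complex is $(s,q,m)$-sparse, because every set of at most
$m$ vertices lies in an $m$-element subset of $Y$. By~\eqref{eq:m} we have
$2^t\le s\le m$, so Proposition~\ref{p:count} yields
\[
  \abs{\F_{|Y}}\le K_t(m)\,n^{E(s)}
  \le m\cdot2m\cdot(m^2)^{t-1}\,n^{E(s)}=2m^{2t}n^{E(s)}.
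\]
This proves Theorem~\ref{t:rational}.\qed

\end{document}
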